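# Superelliptic curves with uniformly large Galois images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r>2$ and $\ell$ be primes. We bound the primes $\ell$ at which the jacobian of $y^r=f(x)$ fails to have large mod $\ell$ image by a constant independent of $f$. The main hypothesis is that the nodes of $f$, counted with their depths, account for a positive power of its height. A single deep node suffices, even at a prime where the jacobian has good reduction. We assume nothing about class numbers or the size of the conductor. As an example, we prove a uniform large image theorem for a sequence of Picard curves which no finite set of local conditions distinguishes from curves with non-simple jacobian.

## 1 Introduction

Let $r$ be an odd prime and $K$ a number field containing $\zeta_r$. We study the mod $\ell$ representations attached to the jacobian $J$ of
$$y^r=f(x),$$
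where $f\in\mathcal O_K[x]$ is monic and separable of degree $d$. Our aim is to bound the exceptional primes independently of $f$. For example, we show there is a constant $\ell_0$ such that, for all but finitely many $k\ge1$, the curve
$$y^3=x^4+(1-7^k)x^3+3x^2+5\cdot7^k \tag{1}$$
has large image at every $\ell>\ell_0$.

Put $n=d-2$ if $r\mid d$, and $n=d-1$ otherwise. Let $i$ be the order of $\ell$ modulo $r$. Following Goodman [Go], we call the mod $\ell$ image *large* if it contains $\mathrm{SL}_n(\ell^i)^{(r-1)/2i}$ for $i$ odd, or $\mathrm{SU}_n(\ell^{i/2})^{(r-1)/i}$ for $i$ even. The analogue of Serre's uniformity question asks for a bound on the exceptional $\ell$ which depends only on $r$, $d$ and $K$.

Earlier results are of several kinds.

- Goodman, like Anni and Dokchitser [AD] in the hyperelliptic case, forces irreducibility by congruence conditions. Dieulefait [Di] and Larson and Vaintrob [LV] use Frobenius elements at small primes. Both approaches need a small prime at which $J$ does not resemble a product.
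- The work of Masser and Wüstholz [MW] needs no such prime, but gives a bound which grows with the height. See also [Ha].
- Cadoret and Tamagawa [CT], and Ellenberg, Hall and Kowalski [EHK], treat all but finitely many fibres of a pencil, but only one $\ell$ at a time.
- Torsion can be bounded in terms of a Szpiro ratio. This goes back to Frey and to Hindry and Silverman [HS]; see [LY] and [GG] for recent work in higher dimension. Such arguments need a lower bound for the conductor.

None of these gives the statement about (1), as we explain in §6.1.

Call a prime $v\nmid2r$ of $K$ a *node* of $f$ if $f \bmod v$ has one double root and no other repeated root. Over $K_v$ we then have
$$f=\big((x-x_0)^2-b\big)g(x).$$
We call $k_v=v(b)=v(\operatorname{disc}f)$ the *depth* of the node. Let $A_0$ be the jacobian of $y^r=x^2-1$. The node is *separated* if, over $\overline{\mathbb F}_v$, there is no non-zero $\mathbb Z[\zeta_r]$-linear homomorphism from $A_0$ to the jacobian of $y^r=(x-x_0)^2g(x)$. Write $h(f)$ for the maximum of $1$ and the absolute logarithmic height of $f$.

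**Theorem 1.1.** *Suppose $n\ge4$ or $n=r=3$. Given $\delta,Q\geq1$ and $\varepsilon>0$, there is a constant $\ell_0=\ell_0(r,d,\delta,Q,\varepsilon)$ with the following property.*

*Let $[K:\mathbb Q]\le\delta$, let $\operatorname{End}(J_{\overline K})=\mathbb Z[\zeta_r]$, and let $\ell>\ell_0$. Suppose $\Sigma$ is a set of nodes of $f$, none above $\ell$, such that*

1. *each $v\in\Sigma$ either has $r\nmid k_v$, or is separated and has norm $Nv\le Q$;*
2. *some $v\in\Sigma$ has $k_v$ prime to $2r$;*
3. *$\sum_{v\in\Sigma}k_v\log Nv\ge\varepsilon h(f)$.*

*Then the mod $\ell$ image of $J$ is large.*

Condition 3 counts nodes with multiplicity, including nodes which do not divide the conductor of $J$. The theorem falls short of the full uniformity question, since it says nothing when condition 3 fails. We have not made $\ell_0$ effective.

The proof rests on an inequality, Theorem 5.2, which holds over all number fields at once. We glue $J$ to $A_0^{n+1}$ along $2$-power torsion in many ways. This gives many points of one fixed moduli space, all of height comparable to $h(f)$. At a node, $J$ acquires a further copy of $A_0$, and most of the points collide. A stable subspace of $J[\ell]$ lifts the points, together with their collisions, to a large étale cover. There they are separated by modular forms of bounded weight, and the product formula then limits the collisions.

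The gluing is in the spirit of Zarhin's trick and its version for K3 surfaces due to Charles [Ch]. Gaining positivity from a large fundamental group is an idea of Kollár [Ko1]. The last step is a form of the determinant method of Laurent, Bombieri–Pila [BP] and Heath-Brown [HB]. The conclusion resembles André's principle [An1] that a fibre with extra endomorphisms cannot lie too close to a degenerate one.

Section 2 describes the representations at a node. Section 3 constructs the points and counts their collisions. Section 4 studies the covers, and Section 5 proves the main inequality. In the last section we deduce Theorem 1.1 and give examples.

## 2 $\lambda$-adic representations and nodes

Let $F=\mathbb Q(\zeta_r)$ and $\mathcal O=\mathbb Z[\zeta_r]$. Fix $\overline{\mathbb Q}\subset\mathbb C$, and assume $n\ge3$ and $\ell\nmid2r$. The space $J[\ell]\otimes\overline{\mathbb F}_\ell$ is the sum of $n$-dimensional eigenspaces $J[\ell]_\tau$, one for each $\tau:\mathcal O\to\overline{\mathbb F}_\ell$. These are the extensions of scalars of the $J[\lambda]$, for $\lambda\mid\ell$. The Weil pairing puts $J[\ell]_\tau$ and $J[\ell]_{\bar\tau}$ in duality.

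Write the Riemann form on $W=H_1(J,\mathbb Z)$ as $\operatorname{Tr}_{F/\mathbb Q}\big((\zeta_r-\zeta_r^{-1})^{2-r}\langle\,,\rangle\big)$. Then $\langle\,,\rangle$ is a unimodular hermitian form over $\mathcal O$. Its isometry class does not depend on $f$, since the space of monic separable polynomials is connected. Likewise $U_0=H_1(A_0,\mathbb Z)$ is a unimodular hermitian lattice of rank one.

For a place $u$ of $\overline{\mathbb Q}$, let $\mathbb C_u$ be the completion, with $|\cdot|_u$ extending a standard absolute value on $\mathbb Q$. For finite $u$, let $\mathcal O_u$ be its valuation ring.

**Lemma 2.1.** *Let $u$ lie above a node $v$, and choose $t_u$ with $t_u^{2r}=b$. There is a principally polarised abelian scheme $\mathcal J$ over $\mathcal O_u[[t]]$, with an action of $\mathcal O$ and constant prime-to-$u$ torsion, whose fibre at $t=t_u$ is $J$. Its fibre at $t=0$ is a polarised product $A_0\times A'$, where $A'$ is the jacobian of $y^r=(x-x_0)^2g(x)$.*

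*The decomposition group at $u$ preserves the resulting splitting of the prime-to-$u$ Tate modules of $J$. Inertia acts trivially on the second factor, and on the first through a group of roots of unity in $\mathcal O$ of order $2r/\gcd(2r,k_v)$.*

*Proof.* Work over the completed strict henselisation of $\mathcal O_{K_v}[[t]]$. Put $z=x-x_0$, and consider the two-component model $zs=t^r$ of the line. Normalise it in the curve $y^r=(z^2-t^{2r})g(x)$.

Near $z=s=0$ the equation is $y^r=z^2\cdot\text{unit}$. The normalisation is therefore étale locally $z_1s_1=t$, with $z=z_1^r$ and $s=s_1^r$. It is smooth elsewhere. At $t=0$ it has two components, meeting in one point. One is the smooth model of $y^r=z^2g(x)$. The other, in the coordinates $z=t^rZ$, $y=t^2Y$, is
$$Y^r=g(x_0)(Z^2-1).$$
The family is thus of compact type, and we take its relative $\mathrm{Pic}^0$.

Galois acts on the prime-to-$u$ torsion through its action on the stable reduction. An element of inertia multiplies $t_u$ by some $\xi\in\mu_{2r}$. It acts trivially on the first component, and on the second by scaling $Z$ and $Y$ by $\xi^{\mp r}$ and $\xi^{\mp2}$. The map $Z\mapsto-Z$ induces $-1$ on $A_0$, and the result follows. ∎

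We write $e_u$ for the projector onto the factor $A_0$. It is self-adjoint and has rank one on each $J[\ell]_\tau$.

**Lemma 2.2.** *Let $V\subset J[\ell]_\tau$ be Galois stable, or a block of a system of imprimitivity. Suppose $v\nmid\ell$ satisfies condition 1 of Theorem 1.1. If $\ell$ is large in terms of $r,d,Q$, then $e_uV\subset V$ for every $u\mid v$.*

*Proof.* Suppose $r\nmid k_v$. A generator $\sigma$ of the image of inertia is a pseudo-reflection of order greater than $2$, and $e_u$ is a polynomial in $\sigma$. Such a $\sigma$ fixes every block. Indeed, a cycle of length at least three would give $\operatorname{rank}(\sigma-1)\ge2$, and a cycle of length two would give a pair of opposite eigenvalues.

Now suppose $v$ is separated and $Nv\le Q$. Let $\sigma$ be the $n!$-th power of a Frobenius element of $K_v(t_u)$. It preserves $V$. Let $\alpha\in\mathcal O$ be its eigenvalue on $A_0$, and $p\in\mathcal O[x]$ its characteristic polynomial on $A'$. By Tate's theorem $p(\alpha)\ne0$, and the Weil bounds leave finitely many possibilities for this number. For large $\ell$ it is therefore non-zero modulo $\lambda$, so $e_u$ is again a polynomial in $\sigma$. ∎

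We call $J$ *generic* if the derived group of its Mumford–Tate group is $\mathrm{SU}(W)$, viewed as a group over $\mathbb Q$. A generic $J$ has geometric endomorphism ring $\mathcal O$.

**Lemma 2.3.** *If $\operatorname{End}(J_{\overline K})=\mathcal O$ and $f$ has a node of depth prime to $r$, then $J$ is generic.*

*Proof.* Let $\mathfrak g$ be the Lie algebra of the derived group, taken over $\overline{\mathbb Q}_p$ for a prime $p$ not below the node. It acts irreducibly on each eigenspace $W_\tau$. By Deligne's theorem on absolute Hodge cycles [De], it is normalised by Galois. In particular it is normalised by an element $\sigma$ which acts on $W_\tau$ as a pseudo-reflection with eigenvalue $\tau(\xi)$, where $\xi$ has order $r$ or $2r$.

An irreducible semisimple Lie algebra normalised by a pseudo-reflection of determinant other than $\pm1$ is $\mathfrak{sl}_n$ [Ka, Thm. 1.4]. So $\mathfrak g$ surjects onto each $\mathfrak{sl}(W_\tau)$.

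If it fails to surject onto the product for a pair $\tau,\tau'$, its image is the graph of an isomorphism commuting with $\operatorname{Ad}\sigma$. Comparing eigenvalues gives $\tau'(\xi)=\tau(\xi)^{\pm1}$, so $\tau'\in\{\tau,\bar\tau\}$. Goursat's lemma completes the proof. ∎

## 3 Lattices

### 3.1 Counting orbits

A subscript $2$ will denote tensor product with $\mathbb Z_2$. Let $G_k$ be the group of $k\times k$ unitary matrices over $F\otimes\mathbb Q_2$. Let $\Lambda_k$ be the group of unitary matrices over $\mathcal O[1/2]$ which are congruent to $1$ modulo $r$. It acts on $A_0^k$ by quasi-isogenies preserving the polarisation. It is a torsion-free cocompact lattice in $G_k$, because the unitary group is compact at infinity.

Put $U=U_0^{n+1}$. As $2$ is unramified in $F$, unimodular hermitian $\mathcal O_2$-lattices are classified by their rank. We may therefore choose $\iota:W_2\to U_2$ with $\langle\iota w,\iota w'\rangle=-\langle w,w'\rangle$. Choose also $\theta\in\mathcal O_2$ with $\theta+\bar\theta=1$. For $M$ a power of $2$, set
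$$P_0=M^{-1}\{w+\iota w\}\ \oplus\ M\{\theta w-\bar\theta\iota w\}\ \oplus\ (\iota W_2)^\perp .$$
Here $w$ runs over $W_2$, and the complement is taken in $U_2$. The first two summands are isotropic and dual to each other. Thus $P_0$ is a self-dual lattice in $(W\oplus U)\otimes\mathbb Q_2$. One checks that
$$P_0\cap(W\otimes\mathbb Q_2)=MW_2,\qquad P_0\cap(U\otimes\mathbb Q_2)=M\iota W_2\oplus(\iota W_2)^\perp. \tag{2}$$

Let $G_{n+1}$ act through $U$. Let $S$ be a set of representatives for the $\Lambda_{n+1}$-orbits on $G_{n+1}P_0$, and put $N=|S|$. An orthogonal splitting $W_2=U_{0,2}\oplus W'$ extends the action to $G_{n+2}$, which acts on $U_0\oplus U$ and trivially on $W'$.

**Proposition 3.1.** *For every such splitting, $S$ meets at most $CNM^{-2(r-1)}$ orbits of $\Lambda_{n+2}$, where $C$ depends only on $r$ and $d$.*

*Proof.* Fix Haar measures. For $k=n+1,n+2$, let $H_k\subset G_k$ be the stabiliser of $P_0$. The kernel of its action on $P_0/4P_0$ has bounded index. The Cayley transform $X\mapsto(1+X/2)(1-X/2)^{-1}$ identifies $4(\operatorname{Lie}G_k\cap\operatorname{End}P_0)$ with this kernel, and preserves measure.

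Let $P'$ be the intersection of $P_0$ with the rank $k$ space on which $G_k$ acts. As $P_0$ is self-dual, its projection to that space is the dual lattice $P'^\vee$. So $\operatorname{Lie}G_k\cap\operatorname{End}P_0$ consists of the skew-hermitian maps $P'^\vee\to P'$. Write $P'=\gamma\,U_{0,2}^k$. The map $X\mapsto\gamma X\gamma^*$ has determinant $N_{F/\mathbb Q}(\det\gamma)^k$ on skew-hermitian matrices. Hence
$$\operatorname{vol}H_k\asymp|N_{F/\mathbb Q}(\det\gamma)|_2^k .$$

For $k=n+1$, the discriminant of $P'$ is $M^{2n}$ by (2). For $k=n+2$, the part of $P_0$ formed from $U_{0,2}\subset W_2$ is unimodular and lies in $P'$. Its complement in $P'$ is $M\iota W'\oplus(\iota W_2)^\perp$, so the discriminant is $M^{2(n-1)}$. Therefore
$$\operatorname{vol}H_{n+1}\asymp M^{-(r-1)n(n+1)},\qquad \operatorname{vol}H_{n+2}\asymp M^{-(r-1)(n-1)(n+2)}.$$
Since $\Lambda_k$ is discrete and torsion-free, it has exactly $\operatorname{vol}(\Lambda_k\backslash G_k)/\operatorname{vol}H_k$ orbits on $G_kP_0$. The result follows. ∎

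### 3.2 Points on a fixed moduli space

Let $Y$ be the moduli scheme of principally polarised abelian varieties with an action of $\mathcal O$, of the same signature as $J$, with a level $rM^2$ structure modelled on $W$. It is of finite type over a ring of integers with $2r$ inverted. An isometry $H_1(J,\mathbb Z)\cong W$ gives a point $x\in Y(\overline{\mathbb Q})$.

Let $X/\overline{\mathbb Q}$ be the analogous moduli space for the signature of $J\times A_0^{n+1}$, with level $r$. It is smooth, of dimension $D$ say, and **does not depend on $M$**. Its Baily–Borel compactification $\overline X$ has boundary of codimension at least two. Fix $\kappa$ such that $K_X^{\kappa}$ extends to a very ample line bundle $L$ on $\overline X$.

Let $P\in S$ and $A\in Y$. There is an abelian variety which is $2$-power isogenous to $A\times A_0^{n+1}$ and has $2$-adic Tate module $P$. It is principally polarised and inherits a level $r$ structure. The lattice $P$ meets $W\otimes\mathbb Q_2$ in $MW_2$ and projects onto $M^{-1}W_2$, so the level $M^2$ structure suffices to define this variety. We obtain morphisms
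$$j_P:Y_{\overline{\mathbb Q}}\to X\qquad(P\in S).$$

From now on $C$ denotes constants depending only on $r$ and $d$. The Faltings height of $J$ is at most $Ch(f)$, and the isogenies change Faltings heights by $O_M(1)$. Comparing Faltings heights with Weil heights on $X$ gives
$$h_L(j_P(x))\le Ch(f)+O_M(1). \tag{3}$$

**Lemma 3.2.** *If $J$ is generic, the points $j_P(x)$, for $P\in S$, are distinct.*

*Proof.* An isomorphism between two of them gives a self-quasi-isogeny of $J\times A_0^{n+1}$. As $J$ is simple with endomorphism ring $\mathcal O$, it has the form $(\eta,\gamma)$, with $\eta\in\mathcal O[1/2]$, $\eta\bar\eta=1$ and $\gamma\in\Lambda_{n+1}$. By (2), $\eta$ preserves $MW_2$. It is thus a unit, and hence a root of unity. It is congruent to $1$ modulo $r$, so $\eta=1$. The two lattices therefore lie in one $\Lambda_{n+1}$-orbit. ∎

## 4 Level covers

Let $J$ be generic, and let $V$ be a non-zero proper subspace of some $J[\ell]_\tau$. Consider pairs $(B,V')$ with $B\in X$, where $V'\subset B[\ell]\otimes\overline{\mathbb F}_\ell$ is the image of $V$ under some isomorphism $(J\times A_0^{n+1})[\ell]\to B[\ell]$. They form a finite étale cover $X_V\to X$, whose monodromy group has order at most $\ell^C$.

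Let $\overline X_V$ be the normalisation of $\overline X$ in $X_V$, and write $L$ also for the pullback of $L$. Since $\ell$ is odd, we have $N$ distinct points
$$s_P=(j_P(x),V)\in X_V(\overline{\mathbb Q}).$$

### 4.1 Subvarieties of small degree

**Proposition 4.1.** *Fix $M$ and $B_0$. If $\ell$ is large in terms of $r,d,M,B_0$, then every irreducible subvariety of $\overline X_V$ of positive dimension through some $s_P$ has $L$-degree at least $B_0$.*

*Proof.* Suppose $Z'\subset X_V$ is a counterexample, and let $Z\subset X$ be its image. Then $Z$ has degree less than $B_0$. The map of normalisations $Z'^\nu\to Z^\nu$ is finite étale of degree less than $B_0$. So the monodromy group of $Z^\nu$, acting on $H_1(j_P(x),\mathbb Z)$, has a subgroup $\Delta$ of index less than $B_0$ which preserves $V$.

Consider all triples $(Z,z,y)$, where $Z\subset X$ has degree less than $B_0$, and $z\in Z^\nu$ and $y\in Y(\mathbb C)$ have the same image in $X$. These form a bounded family. After stratifying its base, normalisation commutes with taking fibres, and the family of pointed normalisations is topologically locally trivial [Ve]. Moreover, a finitely generated group has finitely many subgroups of given index. It follows that the data
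$$\big(H_1(j_P(x),\mathbb Z),\ W\otimes\mathbb Q,\ \Delta\big)$$
fall into finitely many isomorphism classes, independently of $f$ and $\ell$.

For each class, the non-zero proper $\Delta$-stable subspaces of $W$ form a closed subscheme of a union of Grassmannians over $\mathcal O[1/2]$. If its generic fibre is empty, it has no points in large characteristic. So it suffices to show that no complex eigenspace $W_\tau$ contains a non-zero proper $\Delta$-stable subspace.

Suppose $V_0$ is one. Let $H$ be the identity component of the Zariski closure of $\Delta$. It is non-trivial, since otherwise a finite cover of $Z^\nu$ would map non-trivially to a bounded domain. By [An2, Thm. 1], $H$ is a normal subgroup of the derived generic Mumford–Tate group of $Z$. It is therefore semisimple, and is normalised by the Mumford–Tate group at $j_P(x)$, which contains $\mathrm{SU}(W)\times1$.

The $\mathrm{SU}(W)$-translates of $V_0$ are thus $H$-stable, and they span $W_\tau$. As $H$ is defined over $\mathbb Q$, it preserves $W\otimes\mathbb Q$, and hence its complement $U\otimes\mathbb Q$. The form on $U$ is definite at every infinite place, so $\Delta\cap H$ acts on $U\otimes\mathbb Q$ through a finite group. Hence $H$ acts trivially there.

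Now $H$ is a non-trivial connected normal subgroup of the almost $\mathbb Q$-simple group $\mathrm{SU}(W)$. It equals $\mathrm{SU}(W)$, contradicting the existence of $V_0$. ∎

### 4.2 Separating points

We use Kollár's form [Ko2, Thm. 5.8] of the theorem of Angehrn and Siu. Let $\mathcal M$ be a nef and big line bundle on a smooth projective variety of dimension $e$. Suppose that
$$\mathcal M^{\dim Z}\cdot Z>\binom{e+1}{2}^{\dim Z}$$
for every irreducible $Z$ of positive dimension through a given point. Then the adjoint bundle $K\otimes\mathcal M$ has a section which does not vanish at that point.

**Lemma 4.2.** *Given $N$ and $D$, there is a $B_0$ with the following property. Let $L$ be ample on a normal projective variety $T$ of dimension $D$, and let $s_1,\dots,s_N$ be distinct smooth points. Suppose every subvariety of positive dimension through some $s_i$ has degree at least $B_0$. Then there are sections $\omega_i$ of $K\otimes L$ on the smooth locus such that $\omega_i(s_j)\neq0$ exactly when $i=j$.*

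*Proof.* We first note that a subvariety of a product of polarised varieties has degree at least that of each of its projections. To see this, intersect it first with the polarisation pulled back from that factor, and then with the product polarisation.

If $D$ is even, we may therefore replace $(T,L)$ by $(T\times\mathbb P^1,L\boxtimes\mathcal O(B_0))$. So assume $D$ is odd.

The bundle $L^{\boxtimes N}$ descends to an ample bundle $\mathcal M$ on $\operatorname{Sym}^NT$. Every subvariety of positive dimension through the smooth point $\{s_1,\dots,s_N\}$ has degree at least $B_0/N!$. For large $B_0$, Kollár's theorem on a resolution gives a section of $K\otimes\mathcal M$ which does not vanish there.

Pull this section back to $\widetilde T^N$, where $\widetilde T$ is a resolution of $T$. As $D$ is odd, the invariant forms with values in $L^{\boxtimes N}$ make up $\bigwedge^NH^0(\widetilde T,K\otimes L)$. Hence $\det(\omega_i(s_j))\ne0$ for some sections $\omega_i$, and we take linear combinations. ∎

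**Corollary 4.3.** *If $\ell$ is large in terms of $r,d,M$, then for every $T\ge1$ the map*
$$H^0(\overline X_V,L^{(\kappa+2)T})\to\bigoplus_{P\in S}L^{(\kappa+2)T}\otimes\mathcal O_{s_P}/\mathfrak m_{s_P}^T$$
*is surjective.*

*Proof.* Apply Proposition 4.1 and Lemma 4.2 to each component. The $\omega_P^\kappa$ are sections of $L^{\kappa+1}$ on $X_V$. They extend across the boundary, which has codimension at least two. Multiply $\omega_P^{\kappa T}$ by sections of $L^T$ pulled back from $\overline X$. The products vanish to order $T$ at the other points, and give all jets at $s_P$. ∎

The essential point is that $\kappa$ does not depend on $N$.

## 5 The main inequality

**Lemma 5.1.** *Consider a finite cover of $\mathbb P^D$ whose monodromy group has order $\nu$. Suppose it is étale over an open polydisc of radius $\rho$ in $\mathbb C_u^D$. Then it splits over the concentric polydisc of radius $\rho/\nu_u$, where $\nu_u=2\nu$ if $u$ is finite and divides $\nu$, and $\nu_u=1$ otherwise.*

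*Proof.* The archimedean case is clear. Suppose $u$ is finite and $D=1$. If $u\nmid\nu$, the claim is the triviality of tame covers of a disc [Be, §6.3]. Otherwise it is the theorem of Dwork and Robba [DR, Thm. 3.1]. This states that an algebraic function of degree at most $\nu$, unramified on the open unit disc in residue characteristic $p$, has branches converging for $|z|<\nu^{-1}p^{-1/(p-1)}$.

In general, restrict a branch of a regular function to each line through the centre. The restrictions converge and are uniformly bounded on the stated radius. This bounds the Gauss norms of the homogeneous parts of the branch, so it converges on the polydisc. ∎

**Theorem 5.2.** *Let $\varepsilon>0$, and let $\ell$ be large in terms of $r,d,\varepsilon$. Let $K\supset F$ be any number field, let $J$ be generic, and let $\Sigma$ be a set of nodes not above $\ell$. Suppose a non-zero proper subspace $V\subset J[\ell]_\tau$ is stable under $e_u$ for every $u$ above $\Sigma$. Then*
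$$\frac1{[K:\mathbb Q]}\sum_{v\in\Sigma}k_v\log Nv\ \le\ \varepsilon h(f)+C(\log\ell)^2 .$$

*Proof.* Sums over $u$ will run over the places of a sufficiently large number field $K'$, with weights $[K'_u:\mathbb Q_u]/[K':\mathbb Q]$. Each place is extended to $\overline{\mathbb Q}$. The left side of the inequality is $2r\sum_{u\mid\Sigma}\log|t_u|_u^{-1}$.

As $e_u$ has rank one, either $e_uV=0$, or $V$ contains the image of $e_u$. In the second case $e_u$ kills the annihilator of $V$ in $J[\ell]_{\bar\tau}$. One of the two cases accounts for half of the sum. Replacing $V$ by its annihilator if necessary, it suffices to bound
$$\Theta=\sum_{u\in\Sigma'}\log|t_u|_u^{-1},\qquad \Sigma'=\{u\mid\Sigma: e_uV=0\}.$$

*Step 1: collisions.* Fix an integer $m\ge4$. Choose $M$ so large that the number of orbits in Proposition 3.1 is at most $N/(8m^D)$. Take $\ell$ large enough for Corollary 4.3.

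Let $u\in\Sigma'$. The abelian scheme of Lemma 2.1 gives a point $\gamma_u\in Y(\mathcal O_u[[t]])$ with $\gamma_u(t_u)=x$. Its $\ell$-torsion is constant. So $j_P\circ\gamma_u$ lifts to an analytic map $\psi_P$ from the open unit disc to $X_V$, with $\psi_P(t_u)=s_P$.

At $t=0$, the group $\Lambda_{n+2}$ acts by quasi-isogenies on $A'\times A_0^{n+2}$. It respects the polarisation and the level $r$ structure. It fixes $V$, because $V\subset A'[\ell]\otimes\overline{\mathbb F}_\ell$. Thus $\psi_P(0)$ depends only on the $\Lambda_{n+2}$-orbit of $P$.

Call the resulting classes in $S$ the *clusters* at $u$. Call a cluster *big* if it has at least $2m^D$ elements. At least $3N/4$ elements of $S$ lie in big clusters.

*Step 2: coordinates.* A general linear projection $\phi=(z_0:\dots:z_D):\overline X\to\mathbb P^D$ is finite. Choose a form $G$, divisible by $z_0$ and of degree at most $C$, which vanishes on the branch locus and on the image of the boundary. By Bertini's theorem we can arrange that $G\circ\phi$ is non-zero at any given finite set of points of $X$. We may therefore choose inductively $(N+4)D$ pairs $(\phi,G)$ such that no $D+1$ of the $G\circ\phi$ have a common zero on $X$.

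Below, $c_u\ge1$ denotes constants which depend only on $r,d,M$ and the place of $\mathbb Q$ below $u$, and equal $1$ for almost all places. We enlarge them as needed. Write $\|G(z)\|_u=|G(z)|_u/\max_i|z_i|_u^{\deg G}$. For finite $u\nmid2r$ we have the following.

- (a) For each $y\in Y(\mathcal O_u)$ and $P\in S$, at most $D$ of the pairs satisfy $\|G(\phi j_P(y))\|_u<c_u^{-1}$.
- (b) For each $\gamma\in Y(\mathcal O_u[[t]])$, the map $\phi j_P\gamma$ on the open unit disc is $c_u$-Lipschitz for the chordal distance.

Both follow by clearing denominators in finitely many Nullstellensatz identities on an affine cover of $Y$; compare [BG, §2.6].

Discard the pairs for which $G\circ\phi$ vanishes at some $j_P(x)$. At least $4D$ pairs remain. Give $(u,P)\in\Sigma'\times S$ the weight of $u$ in $\Theta$. By (a) and averaging, some remaining pair satisfies
$$\|G(\phi\psi_P(0))\|_u\ge c_u^{-1} \tag{4}$$
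outside a set of weight at most $N\Theta/4$. Fix this pair. Call a cluster *good* if it is big and satisfies (4). The $(u,P)$ with $P$ in a good cluster at $u$ have total weight at least $N\Theta/2$.

The cover $\overline X_V\to\mathbb P^D$ has monodromy group of order $\nu\le\ell^C$. Since $\nu$ has $O(\log\ell)$ prime factors,
$$\sum_u\log\nu_u\le C(\log\ell)^2. \tag{5}$$

*Step 3: a determinant.* Let $a_P=\phi(s_P)\in\mathbb A^D$. The affine coordinates on $\mathbb A^D$ are local coordinates at $s_P$. Put $k=(\kappa+2)T$ and $R=\binom{T+D-1}{D}$.

The section ring of $(\overline X_V,L)$ is a finite module over $\overline{\mathbb Q}[z_0,\dots,z_D]$. Fix homogeneous generators. By Corollary 4.3 we may choose $NR$ sections of $L^k$, each a monomial times a generator, whose jets at the $s_P$ are independent. Divide them by $z_0^k$. Let $\mathcal D\ne0$ be the determinant of their Taylor coefficients of order less than $T$ at the points $s_P$. It has $R$ rows for each $P$, and lies in a field $K'$ independent of $T$.

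The generators are integral over the polynomial ring. Hence each chosen function is bounded over a point $a\in\mathbb A^D$ by $b_u\max(1,|a|_u)^k$. Here $b_u$ is independent of $T$, and equals $1$ for almost all $u$.

The form $G$ has no zero on the polydisc about $a_P$ of radius
$$\frac{\min(1,|G(a_P)|_u)}{c_u\max(1,|a_P|_u)^C}.$$
By Lemma 5.1 and Cauchy's inequality, the entries in the rows of $P$ are bounded by $b_u\beta_{u,P}^T$, where
$$\beta_{u,P}=c_u\nu_u\max(1,|a_P|_u)^C\max(1,|G(a_P)|_u^{-1}).$$
From (3) and (5) we obtain
$$\sum_u\log\beta_{u,P}\le Ch(f)+C(\log\ell)^2+O_M(1). \tag{6}$$

*Step 4: the gain at a good cluster.* Consider a good cluster at $u$, with $\mu$ elements. Let $s$ be the common point $\psi_P(0)$, and put $a=\phi(s)$. By (4) and Lemma 5.1, we have $|a|_u\le c_u$, and the cover splits over the polydisc about $a$ of radius $\rho=(c_u\nu_u)^{-1}$. By (b), each $\psi_P$ maps the disc $|t|<\rho/c_u$ into the part of the cover above this polydisc. As the disc is connected, its image lies on the sheet through $s$.

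Put $\vartheta=c_u|t_u|_u/\rho$, and suppose $\vartheta<1$. Then all points $s_P$ of the cluster lie on that sheet, and $|a_P-a|_u\le\vartheta\rho$. On the sheet, expand the row vector of chosen functions as $\sum_\beta\mathbf c_\beta(z-a)^\beta$. We have $|\mathbf c_\beta|_u\le b_uc_u^k\rho^{-|\beta|}$. The row indexed by $P$ and a multi-index $\alpha$, with $|\alpha|<T$, is
$$\sum_\beta\binom\beta\alpha(a_P-a)^{\beta-\alpha}\,\mathbf c_\beta .$$
The term indexed by $\beta$ has size at most $b_uc_u^k\rho^{-T}\vartheta^{|\beta|-T}$.

Expand $\mathcal D$ multilinearly. In a non-zero term, the $\mu R$ rows of the cluster use distinct indices $\beta$. The number of $\beta$ with $|\beta|<mT$ is at most $m^DR\le\mu R/2$. So over these rows
$$\sum(|\beta|-T)\ge\mu RT(m/2-1).$$
This applies to all good clusters at $u$ simultaneously. Thus, for each $P$ in a good cluster, the bound for $|\mathcal D|_u$ from Step 3 may be multiplied by
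$$\Big((c_u^C\nu_u)^m\,|t_u|_u^{m/2-1}\Big)^{RT}.$$
The same holds when $\vartheta\geq1$, as this factor is then at least $1$.

*Step 5: the product formula.* At archimedean places we include a factor $(NR)!$. Sum the logarithms of our bounds, use (5) and (6), and divide by $NRT$. The contributions of $b_u$ and $(NR)!$ vanish as $T\to\infty$. Since $\sum_u\log|\mathcal D|_u=0$, we find
$$\frac12\Big(\frac m2-1\Big)\Theta\le Ch(f)+Cm(\log\ell)^2+O_M(1).$$
The constants $C$ do not depend on $m$ or $M$. We choose $m$ large in terms of $\varepsilon$, and then $\ell$ large enough to absorb the last term. ∎

## 6 Galois images

We need two further results.

The first is due to Masser and Wüstholz [MW]. Let $A$ be a principally polarised abelian variety, of bounded dimension, over a number field of bounded degree. If $\ell$ exceeds a fixed polynomial in the Faltings height of $A$, then $A[\ell]$ is a semisimple Galois module with commutant $\operatorname{End}(A)\otimes\mathbb F_\ell$.

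The second is Wagner's theorem ([Wa]; see also [MM, §II.2]). Let $n\ge3$. Suppose a primitive subgroup of $\mathrm{GL}_n(q)$ contains a diagonalisable pseudo-reflection of order $e>3$. Then, up to conjugacy, it contains either $\mathrm{SL}_n(q_0)$ with $\mathbb F_{q_0}\subset\mathbb F_q$ and $e\mid q_0-1$, or $\mathrm{SU}_n(q_0)$ with $\mathbb F_{q_0^2}\subset\mathbb F_q$ and $e\mid q_0+1$.

*Proof of Theorem 1.1.* By Lemma 2.3, $J$ is generic. We first show that each $J[\ell]_\tau$ is irreducible and primitive.

If not, let $V$ be a non-zero proper stable subspace, or a block. It is stable under the Galois group of an extension of $K$ of degree at most $n$. The theorem of Masser and Wüstholz gives $h(f)\ge c\ell^c$, for some $c>0$ depending on $r,d,\delta$. By Lemma 2.2 we may apply Theorem 5.2, with $\varepsilon/2\delta$ in place of $\varepsilon$. Condition 3 then gives
$$\frac{\varepsilon}{2\delta}\,h(f)\le C(\log\ell)^2.$$
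These two inequalities are incompatible for large $\ell$.

By condition 2 and Lemma 2.1, the image on each $J[\lambda]$ contains a pseudo-reflection of order $2r$. We apply Wagner's theorem with $q=\ell^i$. As $\mathbb F_{\ell^i}$ is generated by the $r$-th roots of unity, the image contains $\mathrm{SL}_n(\ell^i)$, or else $i$ is even and it contains $\mathrm{SU}_n(\ell^{i/2})$. For even $i$ the image consists of unitary similitudes [Go, §3.3], so only the second case can occur. These groups are perfect, so they lie in the image of $G_{K(\zeta_\ell)}$.

If $r=3$ there is only one factor, and we are done. Otherwise $n\ge4$, and we use [Go, §3.5]. It shows that a subgroup of the centraliser of $[\zeta_r]$ in the symplectic group is large, provided each of its projections is large and it contains an element whose non-trivial eigenvalues are $\zeta_r,\dots,\zeta_r^{r-1}$, each once, with one in each factor. The square of the inertia generator given by condition 2 is such an element. ∎

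### 6.1 Examples

#### 6.1.1 $r=3$, $\deg f=4$

Let $K=\mathbb Q(\zeta_3)$ and
$$f_t=x^4+(1-t)x^3+3x^2+5t .$$
The curves (1) are those with $t=7^k$.

The polynomial $f_t$ is irreducible over $\mathbb Q(t)$, and inertia at $t=0$ gives a transposition. Modulo $3$, we have $f_2\equiv(x+1)(x^3+x^2+2x+1)$, where the cubic is irreducible. So the Galois group of $f_t$ is $S_4$. By [Za2], the generic fibre has endomorphism ring $\mathbb Z[\zeta_3]$. By [CT] and Faltings's theorem, so do all but finitely many rational fibres.

Now take $t=7^k$. Modulo $5$, we have $f_t\equiv x^2(x^2+(1-t)x+3)$. The quadratic is separable, because $2$ is not a square modulo $5$. Thus $5$ is a node of depth one.

Modulo $7$, we have $f_t\equiv x^2(x^2+x+3)$, so the two primes above $7$ are nodes of depth $k$. We check they are separated. At $x=1,\dots,6$ this polynomial takes the values $5,1,2,4,6,3$. The cubic character sum therefore vanishes, and Frobenius has trace zero on $A'$, which has rank two over $\mathcal O$. Its two eigenvalues then have equal slope. As $A'$ has signature $(1,1)$, it is supersingular. But $A_0$ is ordinary at $7$.

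Finally, $h(f_t)=\log(5\cdot7^k)$. Theorem 1.1 applies with $Q=7$ and $\varepsilon=1$. Hence, for all but finitely many $k$ and all $\ell>\ell_0$, the image contains
$$\mathrm{SL}_3(\ell)\ \text{ for }\ell\equiv1\bmod3,\qquad\mathrm{SU}_3(\ell)\ \text{ for }\ell\equiv2\bmod3 .$$

To see why local methods fail here, let $k$ run through the factorials. Then $f_t$ tends $p$-adically to $x^4+3x^2+5$ for every $p\ne7$. The jacobian of that curve has $A_0$ as an isogeny factor. At $7$ the jacobians tend to $A_0\times A'$. So at any fixed finite set of primes, the local data are eventually those of an abelian variety with $A_0$ as a factor.

Moreover, $J$ has good reduction above $7$ when $6\mid k$. No lower bound for its conductor by a power of $7^k$ is used.

#### 6.1.2 Trinomials

Let $r$ be any odd prime, let $d\ge6$, and let $f=x^d-x-t$ with $t\in\mathbb Z$. Suppose $f$ is irreducible, with squarefree discriminant $\Delta$ satisfying $|\Delta|>2r$. Its Galois group is transitive and generated by transpositions, so it is $S_d$. Hence $\operatorname{End}(J_{\overline{\mathbb Q}})=\mathbb Z[\zeta_r]$ by [Za1].

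Every prime dividing $\Delta$ but not $2r$ is a node of depth one, and $\log|\Delta|\gg h(f)$. The image of $G_{\mathbb Q(\zeta_r)}$ is therefore large for all $\ell>\ell_0(r,d)$ not dividing $\Delta$.
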